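# Resolving the Wen–plaquette transition at any lattice size with noisy nearest-neighbor circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

Whether a noisy processor can resolve a topological phase transition depends on how preparation cost and errors grow with the lattice. Shen, Zhong, and Lee recently measured the Wen–plaquette crossover on a $3\times3$ lattice, but their scalable protocol reaches only the zero-field state. Here we construct an ancilla-free, non-variational, nearest-neighbor circuit for the ground state on an $L\times L$ lattice at every transverse field, including the critical one. It reaches infidelity $\epsilon$ with depth $O(L)$ and $O(\log L\,\log(L/\epsilon))$ gates per qubit. At criticality, every nearest-neighbor circuit needs $\Omega(\log L)$ gates per qubit. We then allow arbitrary local noise of strength $p$, with each qubit initialized and read out as the circuit sweeps past it. We prove that lattice-averaged plaquettes and fixed-size Wilson loops can be obtained with error $O(p\log^4(1/p))$, uniformly in lattice size and field. The critical singularity is therefore resolvable in a window almost linear in $p$. The guarantee extends to disordered quenches. All results are analytical.

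## I. Introduction

Topologically ordered phases are distinguished by long-range entanglement rather than by a local order parameter. The Wen–plaquette model and the toric code are their standard solvable examples [2,3], and superconducting processors can now prepare the corresponding stabilizer states [4,5]. Following such a state through a phase transition is harder, because the stabilizer description is lost and the correlation length diverges.

Shen, Zhong, and Lee [1] studied this problem on IBM hardware. They resolved the field-driven crossover on nine qubits by fitting circuits to classically computed state vectors. On a $5\times5$ lattice they prepared only the zero-field state, and their noise estimate suggested that larger lattices require better gates. Other approaches to such transitions use variational ansätze [6] or specially designed wave functions [7].

The transverse-field Wen model is dual to decoupled Ising chains [8]. This duality has been used to prepare the zero-field state [9] and was recently written as a Clifford transformation of the open lattice [10]. Combining it with exact Gaussian-state circuits [11,12] costs $O(L)$ gates per qubit. Fourier and wavelet circuits for the chains use long-range gates [13]. Fishman and White introduced an approximate nearest-neighbor construction [14]. For critical chains, Franco-Rubio and Cirac argued heuristically that $O(\log L\log(L/\epsilon))$ Gaussian modes per bond suffice [15]. Rigorous bounds on general tensor-network bond dimensions [16] do not by themselves give polylogarithmic gate counts.

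Size-independent noise bounds are known under a mixing assumption [17], for bounded causal cones [18], and for errors that are local in the fermionic variables [19]. Free-fermion dynamics has also been treated under depolarizing noise [20], and under Pauli noise with bounds that grow polynomially in the depth [21]. These results do not cover general qubit noise in a linear-depth circuit for a critical state.

This work has two objectives. First, we prepare the entire crossover at any size, with a gate count within one logarithm of optimal at criticality. Second, we show that noise in these circuits is controlled by the number of gates per qubit, regardless of depth, gap, or causal cone. We use the duality [8,10], the representative-qubit blocks [1,5], and the window idea [14] as ingredients. To our knowledge, the gate-count bounds and the noise guarantees are new.

## II. Results

### A. Model and diagnostics

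We relabel the Pauli operators as $Z=\sigma^x$, $X=\sigma^y$, $Y=\sigma^z$. On an open lattice with sites $q=(i,j)$, $1\le i,j\le L$, and $L\ge2$, the Hamiltonian is

$$
H=-\sum_c J_cF_c-\sum_q g_qZ_q,\qquad F_{(i,j)}=Z_{i,j}X_{i+1,j}Z_{i+1,j+1}X_{i,j+1}. \tag{1}
$$

The $J_c$ are real and $g_q>0$. Negative fields are removed by conjugating with $Y_q$. The *uniform* model has $J_c=J$ and $g_q=g$. The ground state $|\Psi\rangle$ is unique, and $H$ conserves the diagonal parities $\Pi_s=\prod_{i+j=s}Z_{i,j}$.

We call $A=\sum_RA_R$ an *$\ell$-local diagnostic* if:

- each $A_R$ is Hermitian, has norm at most one, and commutes with every $\Pi_s$;
- each $A_R$ is supported on a rectangle $R$ of at most $\ell\times\ell$ sites;
- each site lies in at most $\ell^2$ of the rectangles.

The sum $\sum_cF_c$ has $\ell=2$ and gives the plaquette response $\bar F=(L-1)^{-2}\sum_c\langle F_c\rangle$. Another example is the sum over all positions of the Wilson loop $W_R=\prod_{c\subset R}F_c$ on $\ell\times\ell$ sites.

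### B. State preparation

#### 1. Plaquette encoder

For $c=(i,j)$, choose the representative qubit $r(c)=(i,j+1)$ and write $F_c=X_{r(c)}\widetilde F_c$. Define the block

$$
B_c=|0\rangle\langle0|_{r(c)}\otimes\mathbb I+|1\rangle\langle1|_{r(c)}\otimes\widetilde F_c .
$$

Let $V$ apply all blocks in order of increasing $t_{(i,j)}=3j-i$.

Number the sites of a diagonal $i+j=s$ as $q_1,\dots,q_m$, in order of decreasing $j$. Let $c_k$ be the plaquette containing $q_k$ and $q_{k+1}$. Appendix S1 shows that

$$
V^\dagger Z_{q_k}V=Z_{k-1}Z_k\equiv a_{2k-1},\qquad V^\dagger F_{c_k}V=X_k\equiv a_{2k}, \tag{2}
$$

where $Z_0=\mathbb I$. Moreover, $a_x=i\gamma_x\gamma_{x+1}$ for Majorana operators $\gamma_1,\dots,\gamma_{2m}$.

Each diagonal thus becomes a chain $-\sum_x\beta_xa_x$, with $\beta_{2k-1}=g_{q_k}$ and $\beta_{2k}=J_{c_k}$. Its single-particle matrix $h$ is tridiagonal, with zero diagonal and $h_{x,x+1}=-h_{x+1,x}=i\beta_x$. Write its eigenvalues as $\pm e_b$, with $0<e_1\le\dots\le e_m$.

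Let $\kappa$ be the largest value of $e_m/e_2$ over chains with $m\ge2$. This ratio omits the edge-mode energy $e_1$, which can be exponentially small. For the uniform model (Appendix S2),

$$
\kappa\le\min\left\{L,\ \frac{|J|+g}{\big||J|-g\big|}\right\}. \tag{3}
$$

#### 2. Ground states at arbitrary field

Our circuit is $VG|0\rangle^{\otimes L^2}$, where $G$ is a product of rotations $e^{i\theta a_x/2}$. The rotations act inside a window of $w$ Majorana modes that slides along each chain. Their angles follow from linear algebra on matrices of dimension at most $2L$.

**Theorem 1 (preparation).** For any couplings in Eq. (1) and any $0<\epsilon<1$, set

$$
w=\min\left\{L+1,\ \ 3+2\left\lceil\frac{\ln(4\kappa)\,\ln(6L^3/\epsilon)}{2\pi^2}\right\rceil\right\}. \tag{4}
$$

The circuit prepares $|\Psi\rangle$ with fidelity at least $1-\epsilon$. It uses no ancillas and at most $(6w-2)(L-1)^2$ nearest-neighbor CZ gates. It has at most $8L+6w$ layers, each of CZ depth at most six. All gates on a given qubit lie within $6w+8$ consecutive layers.

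For example, take $J=g$ and a fidelity of $0.99$ for the whole lattice. Then $w=17$ suffices at $L=100$, and $w=27$ suffices at $L=1000$. At a fixed noncritical field, $w=O(\log(L/\epsilon))$.

Linear depth is the known requirement for unitary preparation of topological order [25]. The gate count is also nearly optimal.

**Theorem 2 (lower bound).** In the uniform model at $|J|=g$, every circuit of single-qubit and nearest-neighbor two-qubit gates that prepares $|\Psi\rangle$ from a product state with fidelity at least $1/2$ contains $\Omega(L^2\log L)$ two-qubit gates.

Theorem 1 is proved in Appendices S1–S3, and Theorem 2 in Appendix S4.

### C. Resolving the transition under noise

#### 1. Noise resilience

An *operation* is an initialization, a rotation, a block, one idle layer of a qubit, or a readout. Each operation is accompanied by an arbitrary channel $\mathcal N$ on its qubits, with

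$$
\tfrac12\|\mathcal N-\mathrm{id}\|_\diamond\le p .
$$

For a readout the channel acts before the measurement and does not depend on the measurement basis. The channels may be coherent or nonunital, and may differ between operations. Each operation contains boundedly many native gates, so $p$ is at most a constant times the native error rate.

Each qubit is initialized at the start of its active interval and measured at the end of it. No feedforward is used.

**Theorem 3 (noise).** For any rotation angles in the circuit of Theorem 1 and any $\ell$-local diagnostic,

$$
\frac{|\langle A\rangle_{\rm noisy}-\langle A\rangle_{\rm noiseless}|}{L^2}\le144\,\ell^{5/2}\,w(w+2)\,p . \tag{5}
$$

A single fault can spread across the lattice. However, it reverses only $O(w)$ rotation angles, and each reversal changes an extensive diagnostic by a bounded amount. Appendix S5 gives the proof.

At zero field and $J>0$, a direct count is possible. There $G$ can be replaced by Hadamard gates on the representatives. By Appendix S1, $F_c$ is then affected only by its own block and four later overlapping blocks, which contain 20 CZ gates. Reference [1] uses a depolarizing factor $1-1/300$ per CZ gate and conservatively estimates a gate attenuation of $0.808$ at $L=5$. In the same model, our circuit retains at least $(1-1/300)^{20}>0.93$ at every $L$.

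#### 2. Equilibrium diagnostics and the critical singularity

Equation (5) still depends logarithmically on $L$ through $w$. To remove this dependence, let $n=\lceil1/p\rceil$. When computing the angles, we set every $n$th plaquette coupling along each diagonal to zero. For $L\le n$ this changes nothing. The following bound compares with the ground state of the *unmodified* Hamiltonian.

**Theorem 4 (main result).** For every $L$, every uniform $J$ and $g$, and every $0<p\le1/2$, there is an explicit nearest-neighbor circuit of depth $O(L)$, with $O(\log^2(1/p))$ gates per qubit, such that every $\ell$-local diagnostic obeys

$$
\frac{|\langle A\rangle_{\rm noisy}-\langle\Psi|A|\Psi\rangle|}{L^2}\le C_\ell\,p\ln^4(1/p). \tag{6}
$$

The constant $C_\ell$ depends only on $\ell$.

For unmitigated estimates, the dependence on $p$ is optimal up to the logarithms. Indeed, depolarizing each qubit with probability $p$ before readout multiplies $\bar F$ by $(1-p)^4$ for any circuit.

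Appendix S6 proves Theorem 4. It also shows that, for $J>0$ and $\lambda=g/J$, the ground-state response is $\bar F=f(\lambda)+O(L^{-1}\ln L)$. Here [26]

$$
f(\lambda)=\frac1\pi\int_0^\pi\frac{(1-\lambda\cos k)\,dk}{(1+\lambda^2-2\lambda\cos k)^{1/2}} .
$$

For $0<|1-\lambda|\le1/2$, its derivative is

$$
f'(\lambda)=-\frac\lambda\pi\int_0^\pi\frac{\sin^2k\,dk}{(1+\lambda^2-2\lambda\cos k)^{3/2}}=-\frac1\pi\ln\frac1{|1-\lambda|}+O(1).
$$

Integrating and applying Eq. (6) gives

$$
\frac{\bar F_{\rm noisy}(1-\Delta)-\bar F_{\rm noisy}(1+\Delta)}{2\Delta}=\frac1\pi\ln\frac1\Delta+O(1) \tag{7}
$$

whenever $p\ln^4(1/p)+L^{-1}\ln L\le\Delta\le1/2$. Throughout this range, the noisy response displays the logarithmic singularity of the thermodynamic transition, with the correct coefficient.

#### 3. Unitary quenches with disorder

Reference [1] also evolves the ground state at coupling $-J$ under coupling $+J$ with random $\sigma^z$ fields. These fields destroy the chain decomposition, but the noise guarantee survives.

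**Corollary.** Let $U$ be any nearest-neighbor circuit of depth $D$, such as a Trotterization of this quench. After the circuit of Theorem 4, apply a uniformly random product of the $\Pi_s$, followed by $U$. The noisy value of $\bar F$ differs from its value in $U|\Psi\rangle$ by at most $C_D\,p\ln^4(1/p)$, where $C_D$ depends only on $D$.

The proof is in Appendix S6.

## III. Discussion

The scalable protocol of Ref. [1] reaches one point of the phase diagram. The circuits above reach every transverse field at every size, with a nearly optimal gate count at criticality. For averaged local diagnostics, the required gate quality is set by the desired precision and does not tighten as the lattice grows.

These results have the following limits.

- We report no hardware data. The constant in Eq. (5) is not optimized, and that bound is informative only well below present error rates.
- Staggered initialization and readout matter. If all qubits idle through the whole circuit with error $p_0$ per layer, the proof adds $O(p_0Lw\ell^{5/2})$ to Eq. (5).
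- We do not claim that the noisy state is topologically ordered at arbitrarily long distances. Noisy sequential preparation of the two-dimensional toric code loses that order [27].
- Ground states with $\sigma^z$ disorder and the non-Hermitian dynamics of Ref. [1] are not treated.

The ground states are classically solvable, so they provide checkable benchmarks at any size. They also serve as controlled initial states for quenches that break the free-fermion structure.

# Appendix

## S1. Encoder and Majorana representation

Overlapping plaquettes have different values of $t$, so $V$ is well defined. Let $c=(i,j)$. The other plaquettes containing $r(c)$ are $(i-1,j)$, $(i,j+1)$, and $(i-1,j+1)$. Their times exceed $t_c$ by 1, 3, and 4. Hence $B_c$ is the first block to touch $r(c)$.

If $c'$ is later than $c$, it follows that $F_c$ does not touch $r(c')$. Since $F_c$ commutes with $F_{c'}$, it commutes with $\widetilde F_{c'}$ and with $B_{c'}$. Next, $B_cF_cB_c=X_{r(c)}$, and no earlier block touches $r(c)$. Thus $V^\dagger F_cV=X_{r(c)}$.

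The operator $Z_q$ commutes with every block except the one controlled by $q'=q+(-1,1)$, when that site exists. This block maps $Z_q$ to $Z_qZ_{q'}$, and no earlier block touches $q'$. This proves Eq. (2).

The same argument shows that conjugation by any final portion of $V$ acts as

$$
F_c\mapsto F_c\ \text{or}\ X_{r(c)},\qquad Z_q\mapsto Z_q\ \text{or}\ Z_qZ_{q'} . \tag{S1}
$$

On each chain define

$$
\gamma_{2k-1}=Z_{k-1}X_k\cdots X_m,\qquad \gamma_{2k}=-Y_kX_{k+1}\cdots X_m .
$$

These operators anticommute, square to one, and satisfy $a_x=i\gamma_x\gamma_{x+1}$. The gate $e^{i\theta a_x/2}$ is a Givens rotation of $(\gamma_x,\gamma_{x+1})$.

Because $|\det h|=\prod_kg_{q_k}^2\neq0$, each chain has a unique Gaussian ground state. Its covariance matrix $\Gamma_{xy}=\frac i2\langle[\gamma_x,\gamma_y]\rangle$ is real, antisymmetric, and orthogonal, with $i\Gamma=\operatorname{sgn}h$. Its parity $\prod_ka_{2k-1}$ equals $+1$, by continuity from $J_c=0$.

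## S2. Singular values of the covariance matrix

Let $s_b$ denote the $b$th largest singular value, taken to be zero beyond the rank. We use the following result of Ref. [22] (Theorem 2.1 and Corollary 3.2 there). Let $h_+$ and $h_-$ be Hermitian, with spectra in $[a,a']$ and $[-a',-a]$, where $a>0$. If $h_+M-Mh_-$ has rank at most $\nu$, then

$$
s_{\nu d+1}(M)\le4e^{-\pi^2d/\ln(4a'/a)}\|M\| .
$$

Related bounds for spectral projectors of banded matrices appear in Ref. [23]. The version below allows for the edge mode.

**Lemma S1.** For every cut $x$ and integer $d\ge1$,

$$
s_{2d+3}(\Gamma_{\le x,>x})\le4e^{-\pi^2d/\ln(4\kappa)} .
$$

*Proof.* The claim is trivial for $m\le2$. Let $\Theta$ project onto the first $x$ coordinates, and let $P_\pm$ be the positive and negative spectral projectors of $h$. Up to a phase, $\Gamma_{\le x,>x}=2\Theta P_+(1-\Theta)$.

Put $M=P_+\Theta P_-$. The Gram matrices of $\Theta P_+(1-\Theta)$ and $M$ have the form $T-T^2$, with $T=\Theta P_+\Theta$ and $T=P_+\Theta P_+$, respectively. These two choices of $T$ have the same nonzero spectrum. The two matrices therefore have the same nonzero singular values, and $\|M\|\le1/2$.

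Delete from $M$ the row and column belonging to $\pm e_1$, obtaining $M'$. Then $s_{2d+3}(M)\le s_{2d+1}(M')$. Let $h_\pm$ be the restrictions of $h$ to the remaining modes. The matrix $h_+M'-M'h_-$ is a compression of $[h,\Theta]$, which has rank at most two because $h$ is tridiagonal. The quoted bound, with $\nu=2$ and $a'/a=\kappa$, finishes the proof. ∎

For a uniform chain, the $e_b$ are the singular values of an $m\times m$ bidiagonal matrix with entries $g$ and $|J|$. Deleting its one-entry row leaves a matrix whose Gram matrix is tridiagonal Toeplitz. Interlacing gives, for $1\le b<m$,

$$
e_{b+1}^2\ge J^2+g^2-2|J|g\cos\frac{\pi b}m=(|J|+g)^2\sin^2\frac{\pi b}{2m}+(|J|-g)^2\cos^2\frac{\pi b}{2m}.
$$

Consequently,

$$
e_{b+1}\ge\max\left\{(|J|+g)\,\frac bm,\ \big||J|-g\big|\right\}. \tag{S2}
$$

Together with $e_m\le|J|+g$, this proves Eq. (3).

## S3. Sliding-window circuit

### 1. Construction and fidelity

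We use a Majorana version of the Fishman–White procedure [14]. Fix $w\ge3$ and set $\delta=\max_xs_w(\Gamma_{\le x,>x})$.

For $k=1,\dots,m-1$, let $x_k=\min(2k-2+w,2m)$ and $I_k=\{2k-1,\dots,x_k\}$. Update the covariance matrix with two sweeps. Sweep $y$ consists of Givens rotations in the planes $(x,x+1)$, for $x=x_k-1,\dots,y$.

1. Choose a unit vector $u$ on $I_k$ that minimizes $\|u^T\Gamma_{I_k,>x_k}\|$. Sweep $y=2k-1$ rotates $u$ to coordinate $2k-1$.
2. Sweep $y=2k$ rotates the entries $\Gamma_{2k-1,x}$, $2k\le x\le x_k$, into a single entry $\alpha_k=\Gamma_{2k-1,2k}\ge0$.

Define $G$ on the chain as the inverse of this whole sequence. Sweep $y$ uses only $y\le x\le y+w-2$, so each generator $a_x$ occurs at most $w-1$ times.

**Lemma S2.** The state $G|0\rangle^{\otimes m}$ has infidelity at most $(m-1)^2\delta^2/2$ with the chain ground state.

*Proof.* We first show that the minimum in step 1 is at most $\delta$. If $x_k=2m$, it is zero. Otherwise, all previous rotations act within the first $x_k$ coordinates. The current block $\Gamma_{I_k,>x_k}$ is therefore the original $\Gamma_{\le x_k,>x_k}$ multiplied on the left by a matrix with $w$ orthonormal rows. Its $w$th singular value, which is the minimum in question, is at most $\delta$.

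After the $k$th pair of sweeps, define

$$
E_k=\|\Gamma_{\le2k,>2k}\|_F^2,\qquad \zeta_k=\|\Gamma_{\le2k-2,\,2k-1}\|^2,
$$

with $E_0=0$. These two sweeps preserve $\|\Gamma_{\le2k-2,>2k-2}\|_F^2=E_{k-1}$, so $\zeta_k\le E_{k-1}$. Row $2k-1$ has unit norm, which gives $1-\alpha_k^2\le\zeta_k+\delta^2$.

There are three contributions to $E_k$:

- the first $2k-2$ rows contribute at most $E_{k-1}-\zeta_k$;
- row $2k-1$ contributes at most $\delta^2$;
- row $2k$ contains the entry $-\alpha_k$, so it contributes at most $1-\alpha_k^2\le\zeta_k+\delta^2$.

The terms $\zeta_k$ cancel, leaving $E_k\le E_{k-1}+2\delta^2$. Therefore

$$
1-\alpha_k\le1-\alpha_k^2\le(2k-1)\delta^2 .
$$

Later sweeps do not change $\alpha_k$. Now measure the commuting operators $a_1,a_3,\dots,a_{2m-3}$ in the fully rotated ground state. The probability that any outcome is $-1$ is at most

$$
\sum_{k=1}^{m-1}\frac{1-\alpha_k}2\le\frac{(m-1)^2\delta^2}{2}.
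$$

If all outcomes are $+1$, parity forces $a_{2m-1}=+1$. The joint $+1$ eigenstate is $|0\rangle^{\otimes m}$. ∎

The chain lengths are $1,\dots,L,\dots,1$, so the total infidelity is at most $L^3\delta^2/3$. For the second choice of $w$ in Eq. (4), Lemma S1 makes this at most $\epsilon$. For $w=L+1$ we have $\delta=0$, since each off-diagonal block has rank at most $m\le L$.

### 2. Gate count

The only two-qubit generators are $Z_kZ_{k+1}$, one per plaquette. Such a generator acts on $a=(i,j+1)$ and $b=(i+1,j)$, which both neighbor $o=(i,j)$.

The sequence $\mathrm{CNOT}_{o\to a}$, $\mathrm{CNOT}_{a\to o}$, $\mathrm{CNOT}_{o\to b}$ writes the parity of $a$ and $b$ onto $b$. A $Z$ rotation on $b$, followed by the reversed sequence, completes the gate. This uses six CZ gates and restores $o$, whatever its state.

For a block, let $C$ be the CZ gate on $o,b$ conjugated by Hadamards on both qubits, so that $CZ_oC=Z_oX_b$. Then

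$$
B_{(i,j)}=C\,\mathrm{CZ}_{a,o}\,C\,\mathrm{CZ}_{a,(i+1,j+1)} .
$$

The total is at most $6(w-1)+4$ CZ gates per plaquette.

### 3. Schedule

Let $j_1$ be the row of the first site of diagonal $s$. Perform rotation $x$ of sweep $y$ at step

$$
\tau=x-3y+4j_1-s .
$$

In $G$, sweeps run in decreasing $y$, and $x$ increases within a sweep. Two rotations of one chain that share a qubit have $|x-x'|\le2$. The schedule therefore preserves their order and gives them different steps.

Split each step into two layers, one for even $s$ and one for odd $s$. Diagonal $s$ routes only through diagonal $s-1$, so rotations in the same layer are disjoint.

Qubit $q=q_k$ takes part in rotations with $|x-2k|\le1$ and $0\le x-y\le w-2$. These have $\tau-t_q\in[-6,3w-8]$. When $q$ is the routing qubit, $\tau-t_q=3(x-y)-3$, which lies in the same interval.

Perform $B_c$ at step $t_c+3w-4$. The blocks touching $q$ then act at steps $t_q+[3w-7,3w-3]$, after all rotations touching $q$.

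Each qubit is thus active for $3w+4$ steps. Since $3-L\le t_q\le3L-1$, there are at most $4L+3w$ steps in total. This completes the proof of Theorem 1.

## S4. Gate lower bound at criticality

At $|J|=g$, a diagonal unitary transforms $h/g$ into the adjacency matrix of a path. With $N=2m+1$, its eigenvectors are $\sqrt{2/N}\sin(\pi bx/N)$. Summing over them gives, for odd $y-x$,

$$
|\Gamma_{xy}|=|\varphi(y-x)-\varphi(x+y)|,\qquad\varphi(z)=\frac{\sin(\pi z/2)}{N\sin(\pi z/2N)} .
$$

Cut the chain after qubit $k$, and set $x_0=2k+1$ and $\rho=\min(x_0,2m-x_0)$. For each odd $r\le\rho/4$ there are $r$ pairs $x\le x_0<y$ with $y-x=r$. For these pairs,

$$
|\varphi(r)|\ge\frac2{\pi r},\qquad|\varphi(x+y)|\le\frac1{\min(x+y,\,2N-x-y)}\le\frac1\rho\le\frac1{4r}.
$$

Thus $|\Gamma_{xy}|\ge1/(3r)$, and

$$
\Xi\equiv\|\Gamma_{\le x_0,>x_0}\|_F^2\ge\tfrac1{18}\ln(\rho/4).
$$

The operators on the first $k$ qubits are the even polynomials in $\gamma_1,\dots,\gamma_{x_0}$. Bring their covariance matrix to canonical form, with $2\times2$ blocks of strengths $\nu_1,\dots,\nu_k\in[0,1]$ and one zero. The reduced state has eigenvalues $\prod_b(1\pm\nu_b)/2$. Orthogonality of $\Gamma$ gives $\Xi=1+2\sum_b(1-\nu_b^2)$. The largest Schmidt weight is therefore

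$$
\prod_b\frac{1+\nu_b}2\le e^{-\sum_b(1-\nu_b^2)/4}=e^{-(\Xi-1)/8}.
$$

Now cut the lattice between rows $j$ and $j+1$, with $L/4\le j\le3L/4$. At least $L/2-1$ chains have $L/4$ or more sites on each side. The largest Schmidt weight of $V^\dagger|\Psi\rangle$ is then $e^{-\Omega(L\log L)}$.

Suppose a circuit has $n_j$ gates across this cut. Its output has Schmidt rank at most $4^{n_j}$. Only $L-1$ blocks of $V^\dagger$ cross the cut, and each has operator Schmidt rank two. Fidelity is at most the Schmidt rank of one state times the largest Schmidt weight of the other. Hence

$$
\tfrac12\le4^{n_j}\,2^{L-1}\,e^{-\Omega(L\log L)},
$$

so $n_j=\Omega(L\log L)$. Each nearest-neighbor gate crosses at most one such cut. Summing over $j$ proves Theorem 2.

## S5. Noise bound

### 1. Commutator with one Majorana mode

Each $A_R$ is a polynomial in the operators $F_c$ and $Z_q$ contained in $R$. To see this, expand it in Pauli strings that commute with all $\Pi_s$. Each string has an even number of $X$ or $Y$ factors on every diagonal. Multiplying by plaquettes inside $R$ removes these factors in pairs and leaves a product of $Z$ operators.

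Write $\widetilde A=V^\dagger AV$. For a real vector $u$ on one chain, write $\gamma(u)=\sum_xu_x\gamma_x$.

**Lemma S3.** If $\|u\|_2=1$, then $\|[\widetilde A,\gamma(u)]\|\le4\ell^{5/2}$.

*Proof.* The operator $\gamma_x$ anticommutes with $a_{x-1}$ and $a_x$, and commutes with all other generators of all chains. The physical operators corresponding to $a_{x-1}$ and $a_x$ both touch the site $q_{\lceil x/2\rceil}$. Therefore

$$
T_x\equiv[\widetilde A,\gamma_x]=D_x\gamma_x,\qquad D_x=\widetilde A-\gamma_x\widetilde A\gamma_x,
$$

where only rectangles containing that site contribute to $D_x$. In particular, $\|T_x\|\le2\ell^2$. Conjugation by $\gamma_x$ only changes signs of generators, so $D_x$ is a polynomial in generators within distance $\ell-1$ of the site in each coordinate.

If $x\ne y$ and $x\equiv y\pmod{4\ell}$, the two sites are at least $2\ell$ apart in each coordinate. Then $D_x$ commutes with $D_y$ and $\gamma_y$, and likewise with $x$ and $y$ exchanged. Hence $T_xT_y=-T_yT_x$.

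The $T_x$ are anti-Hermitian, so within one residue class

$$
\Big\|\sum_xu_xT_x\Big\|^2=\Big\|\sum_xu_x^2T_x^2\Big\|\le4\ell^4\sum_xu_x^2 .
$$

The Cauchy–Schwarz inequality over the $4\ell$ classes gives the claim. ∎

### 2. Sensitivity to one fault

On each qubit, all rotations precede all blocks. We may therefore order the noisy operations so that all of $G$ precedes all of $V$.

Let $O$ be $A$ evolved backward through any final portion of the noiseless circuit. We claim that, for every qubit $q$,

$$
\tfrac12\big(\|[O,X_q]\|+\|[O,Z_q]\|\big)\le12\,w\,\ell^{5/2}. \tag{S3}
$$

This is a bound of the quantum Lipschitz type [24]. Let $Q\in\{X_q,Z_q\}$.

First suppose the portion lies within $V$. By Eq. (S1), each evolved $A_R$ is supported in $R\cup(R+(-1,1))$. At most $2\ell^2$ terms touch $q$, so $\|[O,Q]\|\le4\ell^2$. This includes the case $O=\widetilde A$.

Otherwise $O=U^\dagger\widetilde AU$, where $U=R_K\cdots R_1$ is a product of rotations. Then $\|[O,Q]\|=\|[\widetilde A,UQU^\dagger]\|$. A rotation $R_b$ either commutes with $Q$ or satisfies $R_bQR_b^\dagger=R_b^2Q$. By induction, $UQU^\dagger$ equals $Q$ multiplied on the left by one factor

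$$
(R_K\cdots R_{b+1})\,R_b^2\,(R_K\cdots R_{b+1})^\dagger=\cos\theta_b-\sin\theta_b\,\gamma(u)\gamma(v)
$$

for each rotation of the second kind. Here $u$ and $v$ are unit vectors depending on $b$. By Lemma S3, the commutator of each such factor with $\widetilde A$ has norm at most $8\ell^{5/2}$.

The operator $Z_q$ anticommutes with at most one generator, and $X_q$ with at most two. Each generator occurs at most $w-1$ times. The left side of Eq. (S3) is thus at most

$$
\tfrac12\left[3(w-1)\cdot8\ell^{5/2}+8\ell^2\right]\le12w\ell^{5/2}.
$$

### 3. Sum over faults

Insert the noise channels one at a time, in time order. A channel $\mathcal N$ on a set $S$ changes the final expectation by $\operatorname{tr}[O(\mathcal N-\mathrm{id})(\varrho)]$. Here $\varrho$ is a state and $O$ has the form above.

Let $\mathcal E_S$ be the composition of the contractions $O\mapsto(O+QOQ)/2$, over $Q\in\{X_q,Z_q\}$ and $q\in S$. The operator $\mathcal E_S(O)$ acts trivially on $S$, so its expectation is unaffected by $\mathcal N$. By Eq. (S3), the change is at most

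$$
2p\,\|O-\mathcal E_S(O)\|\le24\,p\,|S|\,w\,\ell^{5/2}.
$$

Each qubit takes part in at most $6w+10$ operations. Hence $\sum|S|\le6(w+2)L^2$, which proves Theorem 3.

## S6. Bounds uniform in the lattice size

### 1. Cutting a chain

**Lemma S4.** Cut a uniform chain of $m>n\ge2$ sites by setting every $n$th plaquette coupling to zero. The new covariance matrix $\Gamma'$ obeys

$$
\|\Gamma-\Gamma'\|_1\le C\,\frac mn\ln n
$$

in trace norm, with an absolute constant $C$.

*Proof.* Rescale so that $|J|+g=1$. Then $h-h'$ has norm at most one and rank at most $2m/n$. Use

$$
\operatorname{sgn}h=\frac1\pi\int_0^\infty\left[(h-it)^{-1}+(h+it)^{-1}\right]dt .
$$

For $t\ge1/n$, each resolvent difference has rank at most $2m/n$ and norm at most $\min(2/t,1/t^2)$. This range contributes $O((m/n)\ln n)$.

For $t<1/n$, bound $h$ and $h'$ separately. By Eq. (S2), a uniform piece of $m'$ sites contributes trace norm

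$$
\frac4\pi\sum_{b=1}^{m'}\arctan\frac1{ne_b}\le2+2\sum_{b=1}^{m'-1}\min\left(1,\frac{m'}{nb}\right)\le2+\frac{2m'}n(1+\ln n).
$$

Summing over the uncut chain and the at most $2m/n$ pieces proves the lemma. ∎

Let $S(m)$ be the sum of the plaquette expectations on a uniform chain of length $m$. Lemma S4 gives $|S(Kn)-KS(n)|\le CK\ln n$ for every integer $K\ge2$. Since $S(m)/m\to f$ [26], taking $K\to\infty$ yields $|S(n)-nf|\le C\ln n$. Summing over diagonals gives $\bar F=f+O(L^{-1}\ln L)$.

### 2. Proof of Theorem 4

Consider two states that, before applying $V$, are products of Gaussian chain states. By Wick's theorem, $\langle A_R\rangle$ is a polynomial in the covariance entries belonging to sites of $R$. Its degree and coefficients are bounded in terms of $\ell$, and all entries lie in $[-1,1]$. The two states therefore satisfy

$$
|\Delta\langle A\rangle|\le C'_\ell\sum_{\rm chains}\ \sum_{|x-y|<2\ell}|\Delta\Gamma_{xy}| . \tag{S4}
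$$

Take $n=\lceil1/p\rceil$. There are three errors.

*Cutting.* The sum of absolute values along any diagonal of a matrix is at most its trace norm. Lemma S4 and Eq. (S4) bound the cutting error by $O_\ell(L^2p\ln(1/p))$.

*Finite window.* Each piece has at most $n$ sites, and so has $\kappa\le n$. By Lemma S1, a window $w=O(\ln^2(1/p))$, capped at $L+1$, achieves $\delta\le p/n$. Apply the construction of Appendix S3 to the Majorana modes of each piece, keeping the same schedule. By Lemma S2, every covariance entry is correct to within $2n\delta\le2p$. Equation (S4) gives an error $O_\ell(L^2p)$.

*Noise.* Theorem 3 gives an error $O_\ell(L^2p\ln^4(1/p))$.

Adding the three errors proves Eq. (6).

### 3. Proof of the quench corollary

The random product of parities consists of single-qubit gates, which we absorb into the first layer of $U$. Schedule a gate of layer $b$ on qubits $q,q'$ at step $\max(t_q,t_{q'})+3w+4b$, with $q'=q$ for a single-qubit gate. Neighboring values of $t$ differ by at most three, so the gate order is preserved. Each qubit remains active for $O(D)$ further layers.

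A fault in these layers lies in the light cone of $O(D^2)$ plaquettes. Together, such faults change $\bar F$ by $O(pD^3)$.

It remains to treat $\sum_cU^\dagger F_cU$ in the prepared state. Averaging over the parities projects each term onto the operators commuting with every $\Pi_s$. This increases neither its norm nor its support, so the result is a $(2D+2)$-local diagnostic. Its expectation in $|\Psi\rangle$ is unchanged, because $\Pi_s|\Psi\rangle=|\Psi\rangle$. Theorem 4 completes the proof. ∎
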